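\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Point X-rays of convex lattice sets]{Boundedly many exterior point X-rays determine convex lattice sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete point X-ray of a finite set at a source $a$ counts the points of the set on each line through $a$. Dulio, Gardner and Peri showed that seven collinear lattice sources determine the convex lattice sets that miss their line, and left the noncollinear case open. We prove that there is an absolute constant $c$ such that the convex lattice sets in any convex region are determined by their X-rays at any $c$ lattice points outside the region, no three of them collinear. Eight sources do not always suffice. Torsion points of plane cubics take over the role that roots of unity play for parallel X-rays. We also bound the number of exterior sources of a $P$-polygon when the sources lie in an algebraic Delone set.
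\end{abstract}

\maketitle

\section{Introduction}

In \emph{discrete tomography} one tries to recover a finite set from the numbers of its points on the lines of a few pencils. A pencil of parallel lines gives a \emph{parallel X-ray}. The pencil through a point, called the \emph{source}, gives a \emph{point X-ray} and models a divergent beam. Arbitrary finite sets cannot be recovered in this way. One therefore asks, following Hammer (see \cite{G}), how many X-rays are needed for \emph{convex} sets.

For parallel X-rays the answer is arithmetic. Two convex sets with the same data give rise to a polygon whose vertices are paired off in every direction used. The pairings generate a finite dihedral group, and a theorem of Darboux then forces the cross ratios of the directions to be cross ratios of roots of unity \cite{GM}. Gardner and Gritzmann \cite{GG} found the rational numbers of this kind and deduced that any seven lattice directions determine convex lattice sets. Huck and Spie\ss\ \cite{HS} showed that every real number field contains only finitely many such numbers, and so obtained a bound for every \emph{algebraic Delone set}. The principle is that ambiguity produces torsion, while a number field has room for only a bounded amount of it.

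Discrete point X-rays were introduced by Dulio, Gardner and Peri \cite{DGP}. By sending a line of sources to infinity, they proved that any seven lattice points on a line determine the convex lattice sets that do not meet it. For noncollinear sources they gave ambiguous examples, one of them with six sources, and left open whether some fixed number of sources always suffices. We know of no later bound. The tools of the parallel case are not available here, because centroids and midpoints are not preserved by central projections.

We show that the principle nevertheless survives. There is a constant $c$ such that the convex lattice sets contained in a convex region are determined by their X-rays at \emph{any} $c$ lattice points outside that region, no three of which are collinear (Theorem~\ref{main}). The torsion now lies on an irreducible \emph{cubic} through many of the sources, and it is bounded by Mazur's theorem. Cubics do produce ambiguities, so that $c\geq 9$ (Example~\ref{eight}). The bound of \cite{HS} for polygons also has a counterpart for point sources in algebraic Delone sets (Theorem~\ref{poly}). We do not treat sources inside the convex hull of the two competing sets, and we do not compute $c$.

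Darboux's theorem is replaced by a result on \emph{nets} (Theorem~\ref{net}). Cubics are known to be forced by \emph{dense} systems of collinear triples \cite{ES}, \cite{GT}, \cite{KP}. In our situation the number of points may be arbitrarily large compared with the number of sources, and we use a degree count in the spirit of algebraic entropy \cite{BV} instead. The blocks of Section~\ref{blocks} are adapted from \cite{GM}, \cite{GG}, and hexagons on cubics are used as in \cite{GT}.

\section{Preliminaries and notation}

A \emph{convex lattice set} is a finite set $K\subset\Z^2$ with $K=\conv(K)\cap\Z^2$. Given a finite set $P\subset\R^2$, a \emph{$P$-polygon} is a nondegenerate convex polygon such that every line through a point of $P$ and a vertex contains a second vertex. We write $xy$ for the line through $x$ and $y$, and $S+a$, $S-a$ for $S\cup\{a\}$, $S\setminus\{a\}$. Fields have characteristic zero, and curves are called irreducible if they are so over an algebraic closure. Ramsey's theorem, its product version and the Erd\H{o}s--Szekeres theorem \cite{GRS} are used freely.

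\subsection{Recollections on plane curves}

The smooth points of an irreducible cubic $E$ form an Abelian group in which the three points cut out by a line have constant sum. Three distinct collinear points of $E$ are always smooth.

\begin{fact}\cite{Ma}, \cite{Me}\label{torsion}
If $E$ and the origin of its group are defined over a number field of degree $d$, then the number of torsion points defined over that field is bounded in terms of $d$. For $d=1$ it is at most $16$. \qed
\end{fact}

For singular $E$ this is elementary, since the torsion then embeds in the roots of unity of an extension of degree at most two.

\begin{fact}\cite[Lectures 15, 16]{Ha}, \cite[Ch.~III, \S1]{ACGH}\label{curves}
Let $X$ be an irreducible plane curve of degree $e\geq3$.
\begin{itemize}
\item[(a)] Only finitely many tangents of $X$ pass through a given point, and no other irreducible curve has infinitely many tangents in common with $X$. All but finitely many tangents have contact of order two at one smooth point and meet $X$ transversally in $e-2$ further smooth points.
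\item[(b)] The triples of distinct collinear points of $X$ form an irreducible surface. \qed
\end{itemize}
\end{fact}

\subsection{Two lemmas on cubics}

\begin{lem}\label{hex}
Let $(w,v,q)$, $(w',v',q)$, $(v,u,p')$ and $(v',u,p)$ be triples of distinct collinear points of an irreducible cubic $E$. Then the lines $pw$ and $p'w'$ have the same third point on $E$.
\end{lem}
\begin{proof}
In the group, $w-w'=v'-v=p'-p$.
\end{proof}

\begin{lem}\label{transl}
There is a constant $c_0$ such that, for every irreducible cubic $E$ and all but at most $c_0$ points $y\notin E$, the following holds. If $y'$ is any point and $\delta\neq0$ is an element of the group of $E$, then at most $c_0$ pairs $(p,z)$ of distinct smooth points of $E$ make both $p,z,y$ and $p,z+\delta,y'$ collinear.
\end{lem}
\begin{proof}
Projection from $y$ is a covering of degree three by the normalisation of $E$. If it is cyclic, it has two totally ramified fibres, so $y$ lies on two inflectional or cuspidal tangents. These points $y$ are the exceptions.

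For any other $y$, the pairs $(p,z)$ collinear with $y$ form a symmetric irreducible curve $Z$, which is not the graph of a map. The second condition has bounded degree, so it holds at boundedly many points of $Z$ or on all of $Z$. In the latter case, for general $(p,z)\in Z$, the point $y'$ lies on the line through $p,z+\delta$ and on the line through $z,p+\delta$. These lines are distinct and have the same third point on $E$, which must be $y'$. Hence $p+z$ is constant on $Z$. Then all lines through $y$ pass through one point of $E$, which is absurd.
\end{proof}

\section{Blocks}\label{blocks}

In this section and in Section~\ref{det}, $K\neq L$ are convex lattice sets with the same X-rays at a large set of sources in $\Z^2$. No three sources are collinear, and none lies in $\conv(K\cup L)$. The points of $K\setminus L$ are called \emph{black} and those of $L\setminus K$ \emph{white}. Both colours occur, and the coloured points span a nondegenerate polygon $Q$. Everything said about black points holds for white points with $K$ and $L$ exchanged.

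For black $x$, let $A(x)$ be the open arc of unit vectors $\xi$ with $\xi\cdot x>\xi\cdot y$ for all white $y$. Since $x\notin\conv L$, some $\xi\in A(x)$ satisfies this inequality for all $y\in L$. We call such a $\xi$ \emph{separating}. Black arcs do not meet white arcs. Two black points belong to the same \emph{block} if their arcs lie in the same component of the complement of the white arcs. We number the blocks cyclically as $C_i$, $i\in\Z/N\Z$, with $C_i$ black for even $i$ and white for odd $i$. The definition gives two properties.
\begin{itemize}
\item[(B1)] If $x\in C_i$ and $\xi\in A(x)$, then $\xi\cdot x>\xi\cdot z$ for all $z$ in other blocks. So points from distinct blocks are in strictly convex position, in the cyclic order of their blocks.
\item[(B2)] If $x\in C_i$ is black and $\xi$ is separating for $x$, then every $z\in K$ with $\xi\cdot z\geq\xi\cdot x$ lies in $C_i$.
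\end{itemize}
The blocks correspond to the maximal runs of equally coloured vertices of $Q$. A point belongs to the block of any vertex that a line cuts off, together with it, from the other colour. Hence the blocks are preserved by projective maps that keep $Q$ bounded.

\begin{lem}\label{match}
For each source $a$ there is an odd $c_a\in\Z/N\Z$ such that, for all $i$, every line through $a$ contains equally many points of $C_i$ and $C_{c_a-i}$. No three sources have the same $c_a$.
\end{lem}
\begin{proof}
On a line through $a$, the sets $K$ and $L$ cut out equally long strings of consecutive lattice points. So the line carries equally many black and white points, and those of one colour precede those of the other.

Send $a$ to the vertical point at infinity, keeping $Q$ bounded. Each occupied vertical line then carries \emph{upper} points of one colour and \emph{lower} points of the other. Their arcs lie in the upper and lower open half circle, respectively. If $x,y$ are upper points of different colours and $(s,1)$, $(t,1)$ are positive multiples of vectors in $A(x)$, $A(y)$, then $(s-t)(x_1-y_1)>0$. The lower points behave likewise. As the vertical line moves from left to right, the upper and the lower points thus run through consecutive blocks in opposite senses. Both change block exactly when the colours are exchanged. This gives $c_a$.

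The two extreme occupied lines contain the two edges of $Q$ that lead from a block $C_h$ to $C_{h+1}$ with $2h+1=c_a$. So all sources with a given $c_a$ lie on one line.
\end{proof}

Discarding at most half of the sources, we assume that the $c_a$ are distinct. We call $C_{c_a-i}$ the \emph{$a$-partner} of $C_i$. The \emph{front} direction at $C_i$ is that of increasing indices if $C_i$ is black, and of decreasing indices if it is white. The \emph{front distance} $D_a(i)\in(0,N)$ is the number of steps in this direction from $C_i$ to its $a$-partner. It has the same value at both partners. A line through $a$ that meets $C_i$ has the blocks passed in these steps strictly on one side, its \emph{front side}. Apart from the two partners, all other blocks lie strictly on the other side.

For $x,y\in C_i$ we write $x\prec_a y$ if $x$ lies on the front side of $ay$. Points on the same line through $a$ are ordered lexicographically. This gives a linear order on $C_i$ which is monotone along every line. Let $x_j(i,a)$ be its $j$th point. By Lemma~\ref{match},
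\begin{equation}\label{coll}
a,\quad x_j(i,a),\quad x_j(c_a-i,a)\qquad\text{are collinear.}
\end{equation}
It is understood that $j\leq|C_i|$, and ``the first $J$ points'' means all points if $J>|C_i|$. The next four lemmas control how the order depends on $a$.

\begin{lem}\label{swap}
Let $x,y\in C_i$ and $D_a(i)<D_b(i)$. Suppose that $x\prec_a y$ and $y\prec_b x$. Then $y\in\conv\{x,f_a,f_b\}$, where $f_a\in ax$ and $f_b\in bx$ lie in the respective partners of $C_i$. In particular, $\xi\cdot x>\xi\cdot y$ for all $\xi\in A(y)$.
\end{lem}
\begin{proof}
The point $y$ lies weakly behind $ax$ and weakly in front of $bx$. These conditions describe the cone at $x$ spanned by $f_a$ and $f_b$. By (B1), $x$ and $y$ lie on the same side of $f_af_b$, and $\xi\cdot f_a,\,\xi\cdot f_b<\xi\cdot y$.
\end{proof}

\begin{lem}\label{invade}
Let $D_a(i)<D_b(i)$. If no four of the first $j+9$ points of $C_i$ for $a$ are collinear, then $x_j(i,b)$ is one of these points.
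\end{lem}
\begin{proof}
Otherwise ten of them come after $y=x_j(i,b)$ for $b$ and before $y$ for $a$. Two of the ten are congruent modulo $3$, so the segment joining them contains four lattice points. By Lemma~\ref{swap} and (B2), these lie in $C_i$. By monotonicity they are among the first $j+9$ points for $a$, a contradiction.
\end{proof}

\begin{lem}\label{few}
There is a constant $c_1$ with the following property. Let $\I$ be an interval of blocks, and let $a_0,\dots,a_{12}$ be sources for which no block of $\I$ has a partner in $\I$. Then $\I$ contains at most $c_1$ blocks $C_i$ such that, for some $j$, the first $j-1$ points agree for all thirteen sources while the points $x_j(i,a_t)$ are distinct.
\end{lem}
\begin{proof}
It suffices to count black blocks. Starting from any block of $\I$ and going in the direction of increasing indices, one meets the thirteen partners in the same order. Let this be the order $a_0,\dots,a_{12}$. Take points $q',x,q$ from three blocks of $\I$ with increasing indices, and affine functions $\ell,\ell'$ vanishing on $xq$, $xq'$. If $a$ precedes $b$, the lines $xq,xa,xb,xq'$ follow each other in this order. Hence
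\[
R(x;a,b):=\left|\frac{\ell(b)\,\ell'(a)}{\ell(a)\,\ell'(b)}\right|>1,
\]
and $R$ grows when the pair $a,b$ is widened.

{\bf Step 1.} Let $C_i$ be as in the statement, put $x_t=x_j(i,a_t)$, and take $q\in C_{i+2}$ and $q'\in C_{i-2}$, these blocks lying in $\I$. We claim that $R(x_0;a_0,a_4)\geq16/9$.

Choose affine coordinates $(u,v)$ with $x_0=0$, with $q,q'$ on the rays through $(\pm1,1)$, and with the lines $x_0a_0$, $x_0a_4$ given by $u=\pm\eta v$. Then $R=(1+\eta)^2/(1-\eta)^2$. Suppose that $\eta\leq1/7$. By Lemma~\ref{swap}, the points $x_t=(u_t,v_t)$, $1\leq t\leq4$, satisfy $|u_t|\leq\eta v_t$. Also, if $\xi_t$ is separating for $x_t$, then
\[
\xi_t\cdot q,\ \xi_t\cdot q'<\xi_t\cdot x_t<\xi_t\cdot x_s\qquad(0\leq s<t).
\]
In particular $\xi_t$ is negative on $q$ and $q'$. As $(3/2)^3>3$, one of two cases occurs, with $s,t\in\{1,2,3,4\}$.

If $v_t\geq3v_s$, put $z=2x_s-x_0$. Both $z$ and $x_t-z$ lie in the cone $|u|\leq v$, so $\xi_t\cdot z>\xi_t\cdot x_t$.

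If $s<t$ and $2/3\leq v_t/v_s\leq3/2$, put $z=2x_s-x_t$. Again $z$ lies in this cone and $\xi_t\cdot z>\xi_t\cdot x_t$.

In both cases $z=\lambda q+\mu q'$ with $\lambda,\mu\geq0$, and the inequalities give $\lambda+\mu<1$. So $z\in K$, and $z\in C_i$ by (B2). Now $x_s$ lies between $z$ and a point $x_h$, where $h\in\{0,t\}$. By monotonicity, $z$ comes before $x_s$ for $a_s$ and after $x_s$ for $a_h$. The former puts $z$ among the common first $j-1$ points, and the latter excludes this. The claim follows. The same argument applies to the pairs $a_4,a_8$ and $a_8,a_{12}$.

{\bf Step 2.} Choose a point $w_h$ in each block $C_h$ of $\I$, and let $\ell_h$ vanish on $w_hw_{h+1}$. For two sources $a$ before $b$ among $a_0,a_4,a_8,a_{12}$, the quotient $f(h)=|\ell_h(b)/\ell_h(a)|$ increases with $h$, because $R>1$. Replacing $w_{i-2},\dots,w_{i+2}$ by the three points from Step~1 shows that $f(i+3)\geq\frac{16}9f(i-4)$ for each block $C_i$ to be counted, except near the ends of $\I$.

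The four sources satisfy an affine relation with nonzero coefficients $\lambda_a$. For each $h$, the two largest of the numbers $|\lambda_a\ell_h(a)|$ thus differ by a factor at most $3$. So $|\lambda_b/\lambda_a|f(h)\in[1/3,3]$ for one of the six pairs. Among blocks to be counted that are at least $8$ apart, each pair can do this at $h=i-4$ at most four times, since $(16/9)^4>9$.
\end{proof}

Now suppose that the sources lie on an irreducible cubic $E$. We say that $C_i$ is \emph{twisted} by the sources $a,b$ if it contains points $x,y\in E$ with $x\prec_a y$ and $y\prec_b x$ such that $ax$ contains a point $x'\in E$ of the $a$-partner of $C_i$.

\begin{lem}\label{twist}
There is a constant $c_2$ such that every interval $\I$ of blocks contains at most $c_2$ blocks that are twisted by two sources for which both partners lie outside $\I$.
\end{lem}
\begin{proof}
Up to boundedly many points, the real affine part of $E$ is a union of boundedly many graphs of strictly convex or concave functions on intervals. If there are many twisted blocks, the points $y$ of five of them lie on one such arc. Their cyclic order on the arc is that of their blocks. So one of them, $y\in C_i$, lies between two others both on the arc and in $\I$. Call these $y_1$ and $y_2$, with $y_1$ in the front direction.

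The line $ax$ meets $E$ only in $x,x',a$, and it separates $y$ from $y_1$. Hence one of $x,x',a$ lies on the arc between $y$ and $y_1$. The line joining that point to $y$ has $y_1$ and $y_2$ on the same side. However, $x'y$ and $ay$ pass through a block outside $\I$. By Lemma~\ref{swap}, $xy$ meets a segment with both ends in such blocks. By (B1), all three lines separate $y_1$ from $y_2$, a contradiction.
\end{proof}

\section{A theorem on cubics}

\begin{defi}
An \emph{$r$-net} on a finite set $I$ consists of \emph{centres} $p_a\in\R^2$ for $a\in I$, and \emph{vertices} $v_S\in\R^2$ for $S\subset I$ with $|S|\in\{r,r+1\}$, subject to the following conditions.
\begin{itemize}
\item The points $v_S,v_{S+a},p_a$ are collinear whenever $|S|=r$ and $a\notin S$.
\item The vertices are distinct and in strictly convex position, and the centres lie outside their convex hull.
\item No line through two centres contains a third centre or a vertex.
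\end{itemize}
\end{defi}

\begin{theorem}\label{net}
For every $n$ there are $r$ and $M$ with the following property. In every $r$-net with $|I|\geq M$, some irreducible cubic contains $n$ centres and two vertices $v_S$, $v_{S+a}$.
\end{theorem}

Convexity enters the proof only through the next lemma.

\begin{lem}\label{radon}
In an $r$-net, let $|T|=r-1$. Then no five of the lines $v_{T+a}p_a$, $a\notin T$, are concurrent in the projective plane.
\end{lem}
\begin{proof}
Suppose that five of them meet in a point, represented by $o\in\R^3$. This point is not one of their centres. So $v_{T+a}$ is represented by $o+u_a$, where $u_a$ is a multiple of $(p_a,1)$. Then $v_{T+a+b}=v_{T+a}p_b\cap v_{T+b}p_a$ is represented by $o+u_a+u_b$. Since the centres lie outside the convex hull, the last coordinates of all these representatives have the same sign. By strict convexity, for each of them there is a linear form that vanishes on it and is negative on the others. Hence any one or two of the five points $u_a\in\R^3$ can be strictly separated from the rest by a plane. This contradicts Radon's theorem.
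\end{proof}

We pass to an infinite configuration. Let $I^+=\Q\cup\{\infty\}$, and let $I^-$ be a second copy of $\Q$. We call these the two \emph{pools}. The \emph{charge} of a finite set $S$ of indices is $|S\cap I^+|-|S\cap I^-|$. A \emph{limit net} consists of centres $p_a$ and of vertices $v_S$, for all $S$ of charge $0$ or $1$, in the affine plane over a field. The points $v_S,v_{S+a},p_a$ are collinear whenever they are defined, and the following conditions hold.
\begin{itemize}
\item[(N1)] The points are distinct, no three vertices are collinear, and no line through two centres contains a third centre or a vertex.
\item[(N2)] If $T$ has charge $-1$, no five of the lines $v_{T+a}p_a$, $a\in I^+\setminus T$, are concurrent.
\item[(N3)] Every polynomial relation over $\Q$ among the coordinates persists when the indices are replaced in an order preserving way within each pool. For relations among centres alone, this holds for $I^+\cup I^-$, ordered by $I^+<I^-$.
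\end{itemize}

\begin{prop}\label{limit}
All centres and vertices of a limit net lie on one irreducible cubic.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{net}, assuming Proposition~\ref{limit}]
Suppose that there are counterexamples for every $r$ and $M$. By Ramsey's theorem, for each $r$ we find $2r$ ordered indices on which the first $r$ polynomials of a fixed enumeration vanish or not at the centres according to order type alone. Let $I^-$ consist of the last $r$ of these indices and $I^+$ of the others, and rename $v_{S\triangle I^-}$ as $v_S$. Apply Ramsey's theorem again within the pools and let $r\to\infty$. A diagonal argument shows that the relations converge to those of a limit net, with (N2) coming from Lemma~\ref{radon}. For finitely many points, lying on an irreducible cubic is a constructible condition over $\Q$. It therefore passes from the limit net to the finite nets, a contradiction.
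\end{proof}

Fix a limit net, and let $\Omega$ be the algebraic closure of the field generated by its coordinates. By (N3), order automorphisms of the two pools induce automorphisms of $\Omega$. If an irreducible curve of degree $e$ contains infinitely many centres, then any $e^2+2$ centres lie on such a curve. By B\'ezout's theorem, the curve then contains all centres. We denote it by $X$ if it exists. If one vertex $v_S$ lies on $X$, so do all vertices of the same \emph{size} $|S|$.

Let $k$ be the algebraic closure of the field generated by the points whose indices do not involve $\infty$. Fix a set $U\ni\infty$ of charge $-2$, and write
\[
V_{ab}=v_{U+a+b},\qquad W_{abc}=v_{U+a+b+c}\qquad(a,b,c\in I^+\setminus U).
\]
Let $F$ be generated over $k$ by $p_\infty$ and all these points. We have
\begin{equation}\label{gen}
W_{abc}=V_{ab}p_c\cap v_{U-\infty+a+b+c}\,p_\infty,\qquad V_{ac}=W_{abc}p_b\cap W_{ab'c}p_{b'}.
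\end{equation}
So $F$ is generated over $k(p_\infty)$ by $V_{ab},V_{ac},V_{bc}$ for any three indices $a,b,c$.

An algebraically closed field $k\subset k'\subset\Omega$ is \emph{admissible} if it has two properties. First, $Fk'$ has transcendence degree one over $k'$. Second, $k'$ is invariant under the automorphisms that fix some finite set $\Phi\supset U$ of indices. Points with coordinates in $Fk'$ are then maps from a smooth projective curve over $k'$ to the projective plane. An index in $I^+-\infty$ is called \emph{large} if it exceeds all finite indices of $\Phi\cap I^+$.

Assume for the next two lemmas that \emph{no vertex lies on $X$}. This includes the case that $X$ does not exist. Then
\begin{equation}\label{avoid}
\text{the image of $v_S$ contains no centre $p_c$ with $c\notin S\cup\Phi$.}
\end{equation}
Indeed, the automorphisms fixing $S\cup\Phi$ preserve this image and move $c$ to infinitely many indices. The image would thus be $X$.

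\begin{lem}\label{key}
If $k'$ is admissible, then the image of $W_{abc}$ contains one of $p_a,p_b,p_c$ for some large $a,b,c$.
\end{lem}
\begin{proof}
Suppose not. All indices below are large. If the $V_{ab}$ were constant, then so would be the $W_{abc}$ and, by \eqref{gen}, the point $p_\infty$. This would give $F\subset k'$. Hence the $V_{ab}$ are nonconstant, and the lines $V_{ab}p_a$ and $V_{ab}p_b$ are not both constant. By invariance, we can therefore choose $t$ and five indices $a$, all on the same side of $t$, such that none of the five linear forms
\[
M_a=\det(V_{ta},p_a,\,\cdot\,)
\]
defines a constant line.

The maps $V_{ta}$ and $W_{tab}$ have the same projection from $p_b$, and both avoid $p_b$, by \eqref{avoid} and our assumption. So they pull back the line $p_ap_b$ to the same divisor. The same is true of $V_{tb}$ and $W_{tab}$. It follows that
\[
\frac{M_a(p_b)\,M_b(p_c)\,M_c(p_a)}{M_a(p_c)\,M_b(p_a)\,M_c(p_b)}
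\]
has neither zeros nor poles, and is constant.

Let a dot denote a nonzero derivation of $Fk'$ over $k'$. Both $M_a$ and $\dot M_a$ vanish at $p_a$. Hence
\[
\dot M_a(x)M_a(y)-M_a(x)\dot M_a(y)=\kappa_a\det(p_a,x,y),
\]
and $\kappa_a\neq0$ because the line is not constant. Logarithmic differentiation of the constant above gives
\[
\frac{\kappa_a}{M_a(p_b)M_a(p_c)}+\frac{\kappa_b}{M_b(p_c)M_b(p_a)}+\frac{\kappa_c}{M_c(p_a)M_c(p_b)}=0 .
\]
Put $\lambda_a=\kappa_a/\prod_{b\neq a}M_a(p_b)\neq0$. The last identity says that the bilinear form $\sum_a\lambda_aM_a\otimes M_a$ vanishes at every pair of distinct centres among the five. As no three centres are collinear, this form is zero. The vectors $(M_a(x))_a$ therefore form a totally isotropic subspace of a nondegenerate quadratic space of dimension five. Its dimension is at most two, so the five lines are concurrent. This contradicts (N2).
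\end{proof}

\begin{lem}\label{alg}
The field $F$ is algebraic over $k(p_\infty)$.
\end{lem}
\begin{proof}
Otherwise, adjoin to $k(p_\infty)$ all but one element of a transcendence basis of $F$ and take the algebraic closure. The resulting field is admissible. By \eqref{gen}, each $W_{abc}$ moves on a constant line through $p_\infty$ and a vertex. By (N1), this line contains no other centre, contrary to Lemma~\ref{key}.
\end{proof}

Choose $j$ finite indices in each pool, add them to every $S$, and keep only the larger indices. This gives a new limit net, the $j$th \emph{shift}.

\begin{lem}\label{onX}
The curve $X$ exists and contains vertices of arbitrarily large size.
\end{lem}
\begin{proof}
By passing to shifts, it suffices to find one vertex on $X$. Suppose that there is none. By (N3), a polynomial equation over $k$ satisfied by $p_\infty$ is satisfied by infinitely many centres. So $p_\infty$ has transcendence degree one over $k$ if $X$ exists, and two otherwise. In the first case let $k'=k$. In the second, let $k'$ be the algebraic closure of the extension of $k$ by the first coordinate of $p_\infty$. By Lemma~\ref{alg}, $k'$ is admissible for every $U$, and it is invariant under all our automorphisms.

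Let $\tau$ be a coordinate of $p_\infty$ that is not in $k'$. For $S\ni\infty$ of size $n\geq6$, put $d_n=\deg v_S/\deg\tau$, computed on any curve over $k'$ on which both are defined. This number depends only on $n$. The maps $v_S$ and $v_{S+c}$ have the same projection from $p_c$, and $v_S$ avoids $p_c$ by the argument for \eqref{avoid}. Hence $d_{n+1}\geq d_n$, with equality only if $v_{S+c}$ avoids $p_c$ as well. Lemma~\ref{key} now shows that $d_6<d_8<d_{10}<\cdots$.

Along a subsequence, the relations of the shifts converge to those of another limit net. Its centres satisfy the same relations as ours, and none of its vertices lies on its curve $X$. By Lemma~\ref{alg}, the coordinates of one of its vertices of size six involving $\infty$ satisfy polynomial equations over $k[p_\infty]$ with nonzero leading coefficients. These equations and inequations involve finitely many points, so they hold in infinitely many of the shifts. For those $j$, the curve traced over $k'$ by $p_\infty$ and a vertex of size $6+2j$ has bounded degree. So $d_{6+2j}$ takes only finitely many values for infinitely many $j$, a contradiction.
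\end{proof}

\begin{lem}\label{down}
Let $n\geq2$. If the vertices of size $n+1$ lie on $X$, then $X$ is a cubic and contains the vertices of size $n$.
\end{lem}
\begin{proof}
By (N1), $X$ is not a line. Take $T$ and $a,b,c$ from one pool such that $v_{T+a}$, $v_{T+b}$, $v_{T+c}$ are vertices of size $n+1$ and $v_{T+a+b}$ is a vertex. If $X$ were a conic, then $v_{T+a+b}$, $v_{T+b+c}$, $v_{T+a+c}$ would be collinear by Pascal's theorem. So $X$ has degree $e\geq3$.

Let $w=v_S$ have size $n$ and finite indices. The neighbours $u_c=v_{S+c}$ are indexed by one pool, and $S$ contains an index $s$ from that pool. The point $w$ is not algebraic over the field generated by the points not involving $s$. Otherwise, moving $s$ slightly would give infinitely many solutions of a system that has only finitely many. So that field has an algebraically closed extension $k'$ over which $w$ is nonconstant and $k'(w,p_s)$ is the function field of a curve $C$. Since $u_c=wp_c\cap v_{S+c-s}p_s$, all $u_c$ are maps $C\to X$. They have the same projection from $p_c$ as $w$. Hence all but finitely many of them are surjective.

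Call a tangent of $X$ \emph{general} if it is as in Fact~\ref{curves}(a) and avoids the images of the finitely many points at which $w$ is not an immersion. All but finitely many $p_c$ lie on a general tangent $\ell$ with point of contact $z\neq p_c$. If $u_c(\omega)=z$, then the common projection from $p_c$ is ramified at $\omega$. So $w$ meets $\ell$ with multiplicity at least two at $\omega$, and $\ell$ is tangent to the image of $w$ at $w(\omega)$. This image thus has infinitely many tangents in common with $X$, and equals $X$.

Suppose that $e\geq4$. The closure of the surface in Fact~\ref{curves}(b) contains the triples $(p,y,z)$ in which $z$ is the point of contact of a general tangent and $p,y$ are two of its other points. These triples dominate $X$ under the first coordinate. Apply Stein factorisation to this coordinate on the normalised surface. As the surface is irreducible, for all but finitely many $p$ every component of the fibre over $p$ contains such a triple. The image of $(p_c,w,u_c)$ is one of these components. So there is an $\omega$ with $u_c(\omega)=z$ and $w(\omega)=y$. By the previous paragraph, the line $yz$ is tangent to $X$ at $y$. But it is transversal there. Hence $e=3$.
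\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
By Lemmas~\ref{onX} and~\ref{down}, $X$ is a cubic containing all vertices of size at least two. For $|S|=1$ and then for $S=\varnothing$, apply Lemma~\ref{hex} to the vertices indexed by $S+a$, $S+a'$, $S+a+b$, $S+a'+b$ and $S+a+a'+b$. It shows that $v_S=v_{S+a}p_a\cap v_{S+a'}p_{a'}$ lies on $X$.
\end{proof}

\section{Determination of convex lattice sets by point X-rays}\label{det}

We return to the setting of Section~\ref{blocks}. A set of $M$ sources is a \emph{cluster} at $C_i$ if its front distances at $C_i$ lie within a factor $1+1/M$ of each other.

\begin{prop}\label{cubic}
For every $n$ there is an $M$ such that every cluster of $M$ sources contains $n$ sources on an irreducible cubic.
\end{prop}

When all sources are smooth points of an irreducible cubic $E$, we call a source $a$ \emph{good} at $C_i$ if both $x_1(i,a)$ and $x_1(c_a-i,a)$ lie on $E$.

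\begin{prop}\label{good}
There is a constant $M_0$ such that, in this situation, every cluster of $M_0$ sources at a block contains a source that is good at this block.
\end{prop}

The two proofs use the same construction. Let $C_i$ be black, say, and let the front distances $\gamma_a=D_a(i)$ of the cluster lie in $[\gamma,(1+1/M)\gamma]$. Below, the sizes of all index sets and all indices $j$ are bounded in advance, and $M$ is large in comparison.

Choose greedily a large subset on which the $\gamma_a$ satisfy no nontrivial linear relation with coefficients $0,\pm1$. Order it by $\gamma_a$, and split it into a lower pool $I^+$ and an upper pool $I^-$. A \emph{node} is a set $S$ of charge $0$ or $1$. Put
\[
\sigma_S=\sum_{a\in S\cap I^+}\gamma_a-\sum_{a\in S\cap I^-}\gamma_a .
\]
The block of $S$ is $C_{i-\sigma_S}$ if $|S|$ is even, and $C_{i+\sigma_S}$ if $|S|$ is odd. We write $x_j(S,a)$ accordingly. Distinct nodes have distinct blocks.

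If $S$ and $S+a$ are nodes, their blocks are $a$-partners. We then speak of an \emph{edge} of \emph{level} $|S|$, which is \emph{outgoing} at $S$ and \emph{incoming} at $S+a$. Its \emph{rank} is the position of $a$ among the elements of $S+a$ in the same pool. Since $\sigma_S\leq0$ for even $|S|$, and $\sigma_S\leq\gamma_a$ for odd $|S|$ and $a\in S$, one checks the following.
\begin{itemize}
\item[(E1)] The blocks of even and of odd nodes lie in the disjoint intervals $i+[0,\gamma/4]$ and $i+[\gamma/2,N)$, respectively.
\item[(E2)] An edge at $S$ with source $a$ has front distance $2\sigma_S+\gamma_a$ for even $|S|$, and $2\sigma_S-\gamma_a$ for odd $|S|$. These numbers lie in $(0,N)$. In particular, incoming edges have larger front distance than outgoing ones.
\item[(E3)] Suppose that several nodes of equal size all have an edge with source $a$. Then no block in the interval spanned by their blocks has its $a$-partner in that interval.
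\end{itemize}
By Ramsey's theorem we may assume that the pools are as large as we wish and \emph{homogeneous}. This means that equalities between points $x_j(S,a)$, and their membership in $E$ if $E$ is given, depend only on the relative order of the indices involved. A property of this kind may thus be checked on widely spaced indices.

{\bf Claim 1.} \emph{Let $S\neq\varnothing$, and let $\Sigma$ be a set of sources from one pool, belonging to edges at $S$, for which the first $j-1$ points agree. Then $\Sigma$ splits into at most twelve intervals on which $x_j(S,\cdot)$ is constant.}

By Lemma~\ref{swap}, two points cannot be exchanged and then exchanged back as the front distance grows. So each value is taken on an interval. If there are thirteen values, vary an element of $S$ in the other pool. By homogeneity and (E3), this contradicts Lemma~\ref{few}.

By homogeneity and induction on $j$, it follows that $x_j(S,a)$ is the same for all outgoing edges of a given rank at a node $S\neq\varnothing$.

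{\bf Claim 2.} \emph{Let $n$ be large in terms of $r$, independently of $J$. Suppose that, at every node, the first $J$ points agree for all edges of level $n$. Then there is a range of $r+1$ consecutive ranks such that the first $J+10$ points agree for all edges of level $n$ with rank in this range.}

This follows by applying Claim~1 ten times to nodes of size $n$ and ten times to nodes of size $n+1$.

Now fix the indices whose ranks lie outside this range, and let the others vary in a long interval of their pool. For each $j\leq J+10$, the $j$th points then form an $r$-net, by \eqref{coll} and (B1). No vertex lies on a line through two sources, since such a line would meet three different blocks.

\begin{proof}[Proof of Proposition~\ref{cubic}]
Apply Claim~2 with $J=0$, and then Theorem~\ref{net} to the net of first points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{good}]
Call an edge \emph{$J$-good} if, at both of its ends, the first $J$ points for its source lie on $E$. This depends only on the level and the rank of the edge.

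{\bf Claim 3.} \emph{Two $J$-good edges at a node $S\neq\varnothing$ have the same first $J$ points at $S$.}

Otherwise the first two points that differ show that the block is twisted. By homogeneity, the blocks of many nodes of that size are twisted. This contradicts (E1) and Lemma~\ref{twist}.

{\bf Claim 4.} \emph{There is a constant $n_0\geq2$ such that, if $n\geq n_0$ and all edges of level $n$ are $J$-good, then the edges of level $n$ of two different ranks are $(J+10)$-good.}

Claim~3 allows us to use Claim~2, with $r$ given by Theorem~\ref{net} for ten centres. The cubic obtained for each net shares ten points with $E$, so it is $E$. By homogeneity, all vertices of these nets lie on $E$.

{\bf Claim 5.} \emph{Let $n\geq1$. If the edges of level $n+1$ of two different ranks are $J$-good, then all edges of level $n$ are $(J-9)$-good.}

Let $|S|=n$ and $j\leq J-9$, and let $a$ run through the outgoing sources of a fixed rank at $S$. Choose $b\notin S$ and $t\in S$ in the other pool so that the incoming edges of $S+a+b$ with sources $b$ and $t$ have the two given ranks. Put $S'=S+b-t$.

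No four points of $E$ are collinear. So (E2) and Lemma~\ref{invade} give
\[
z_a:=x_j(S+a,a)=x_{j'}(S+a,b)\in E
\]
for some $j'\leq J$. By homogeneity and Claim~3, we also have $x_j(S'+a,a)=x_{j'}(S'+a,t)$, and $x_{j'}(S+a+b,b)=x_{j'}(S+a+b,t)$. Hence \eqref{coll} gives
\[
x_j(S'+a,a)=z_a+\delta,\qquad\text{where }\delta=b-t\neq0\text{ in the group of }E.
\]
By the remark after Claim~1, the points $y=x_j(S,a)$ and $y'=x_j(S',a)$ do not depend on $a$. Thus $a,z_a,y$ and $a,z_a+\delta,y'$ are collinear for many $a$. Varying $S$, we can avoid the exceptional points of Lemma~\ref{transl}. So $y\in E$, and the claim follows.

We now descend through the levels. All edges of level $n_1=10n_0+10$ are trivially $0$-good. Claims~4 and~5 together gain one point per level, so all edges of level $n_0$ are $(9n_0+10)$-good. From there on, Claim~5 alone loses nine points per level. Hence all edges of levels $1$ and $2$ are $10$-good.

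By Lemma~\ref{invade} and homogeneity, there is a $j'\leq10$ with $x_1(\{a\},a)=x_{j'}(\{a\},b)\in E$ for all $a\in I^+$ and $b\in I^-$. Apply Lemma~\ref{hex} to the $j'$th points at the nodes $\{a\}$, $\{a'\}$, $\{a,b\}$, $\{a',b\}$ and $\{a,a',b\}$, which are well defined by Claim~3. It shows that the lines joining $a$ to $x_1(i,a)$, for $a\in I^+$, all pass through one point $z\in E$.

Take $a<a'<a''$ in $I^+$, and affine functions $\lambda,\lambda',\lambda''$ that vanish on the three lines and are positive on their front sides. Then $\lambda'=\alpha\lambda+\beta\lambda''$. Evaluation at points of the $a$-partner and the $a''$-partner of $C_i$ on the respective lines gives $\alpha,\beta>0$. At $x_1(i,a')$ we have $\lambda'=0$ and $\lambda,\lambda''\leq0$. So this point is $z$, and $a'$ is good at $C_i$.
\end{proof}

It remains to show that good sources force torsion.

\begin{theorem}\label{main}
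There is a constant $c$ with the following property. Let $G\subset\R^2$ be convex, and let $P\subset\Z^2\setminus G$ consist of $c$ points, no three of them collinear. Then any two convex lattice sets in $G$ with the same X-rays at the points of $P$ are equal.
\end{theorem}
\begin{proof}
Suppose that $K\neq L$ have the same X-rays at sufficiently many such sources. Put $\Lambda=4M_0+4$. By the pigeonhole principle, many $c_a$ lie in an arc that is as short as we wish relative to $N$. The corresponding sources form a cluster at a suitable block. By Proposition~\ref{cubic}, we may therefore assume that all sources are smooth points of an irreducible cubic $E$. This cubic is defined over $\Q$, and we take a source as its origin.

Consider the group generated by the smooth points of $E$ that are sources or coloured points. Let $\psi$ be a homomorphism from it to $\R$ whose kernel is the torsion subgroup. By Fact~\ref{torsion}, at most $16$ sources have the same value of $\psi$. So we may assume that these values are distinct.

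Subdivide the arc repeatedly, each time keeping the fullest part and setting aside a point far from it. After reversing the numbering of the blocks if necessary, this leaves many sources with
\[
c_a=c_*+g_a,\qquad 0<g_a\leq N/\Lambda,
\]
where $c_*$ is odd and any two $g_a$ differ by a factor at least $\Lambda$. By the Erd\H{o}s--Szekeres theorem, we may assume that $\psi(a)$ is strictly monotone in $g_a$. We thus obtain $\rho>0$ and two large sets $P_1,P_2$ of sources such that
\[
g_a\leq\rho/\Lambda\quad(a\in P_1),\qquad g_b\geq\Lambda\rho\quad(b\in P_2),
\]
and $\psi(a)-\psi(b)$ has the same sign for all $a\in P_1$ and $b\in P_2$.

Call a black block $C_i$ \emph{safe} if $d=c_*-2i$ has distance at least $\rho$ from $0$ modulo $N$. Such blocks exist. At a safe block we have $D_a(i)=d+g_a$ for $a\in P_1$, where $d$ is taken in $(0,N)$. By Proposition~\ref{good}, all but $M_0$ sources of $P_1$ are good there.

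At a white block $C_h$ we have $D_b(h)\equiv d'-g_b$, where $d'\in(0,N)$ represents $2h-c_*$. The sources with $g_b>d'$ have front distances within a factor $1+1/M_0$ of each other. So do those with $g_b\leq d'/\Lambda$, and at most one source is of neither kind. Hence all but $2M_0+1$ sources of $P_2$ are good at any white block.

Let $C_i$ be safe. Discard the at most two $b\in P_2$ for which $d-g_b$ or $d-2g_b$ is within $2\rho$ of $0$ modulo $N$. By averaging, there is a remaining $b$ and there are more than $2c_2$ sources $a\in P_1$ such that $a$ is good at $C_i$ and $b$ is good at the $a$-partner $C_{h}$, $h=c_a-i$. These blocks $C_h$ and their $b$-partners $C_{i'}$, $i'=i+g_b-g_a$, lie in the intervals
\[
\I=c_*-i+[0,\rho/\Lambda]\qquad\text{and}\qquad\I'=i+g_b-[0,\rho/\Lambda],
\]
respectively. By the choice of $b$, the intervals are disjoint, the blocks $C_{i'}$ are safe, and their partners for sources in $P_1$ lie outside $\I'$. Also $i\notin\I$. By Lemma~\ref{twist}, we can choose $a$ so that $C_h$ is not twisted by $a,b$, and $C_{i'}$ is not twisted by $b$ and any source in $P_1$. This gives
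\[
x_1(h,a)=x_1(h,b),\qquad x_1(i',b)=x_1(i',a')\quad\text{for all }a'\in P_1\text{ good at }C_{i'}.
\]

Call a safe block $C_i$ \emph{regular} if all sources of $P_1$ that are good at it have the same first point $z(i)$. We have just shown that $C_{i'}$ is regular, so regular blocks exist. If $C_i$ is itself regular, then \eqref{coll} and the group law give
\[
\psi(z(i'))-\psi(z(i))=\psi(a)-\psi(b).
\]
The right-hand side is nonzero and always has the same sign. Iterating, we obtain infinitely many regular blocks, which is absurd.
\end{proof}

The number seven, which suffices for collinear sources, does not suffice here.

\begin{ex}\label{eight}
There are elliptic curves over $\Q$ of positive rank with torsion group $\Z/2\Z\times\Z/8\Z$; see \cite{AM}. In a Weierstrass model, the real points of such a curve form a strictly convex oval and an unbounded component. The rational torsion points on the latter form a cyclic group $H$ of order eight. Let $t$ be a point of order two on the oval, and let $q$ be a rational point of infinite order on the unbounded component. Put
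\[
B=t+H,\qquad W=t+q+H,\qquad P=-q+H .
\]
The sets $B$ and $W$ are disjoint subsets of the oval. Every line through a point of $P$ contains equally many points of each. No three points of $P$ are collinear, because $3q\notin H$. After a dilation, all these points lie in $\Z^2$. Let $G=\conv(B\cup W)$. Then $(G\cap\Z^2)\setminus W$ and $(G\cap\Z^2)\setminus B$ are different convex lattice sets with the same X-rays at the eight points of $P$. Hence $c\geq9$ in Theorem~\ref{main}.
\end{ex}

\section{$P$-polygons and algebraic Delone sets}

For polygons, the lattice can be replaced by any real number field. This gives the analogue for point sources of the bound on $U$-polygons in \cite{HS}.

\begin{theorem}\label{poly}
For every $d$ there is a number $b_d$ with the following property. Let $P\subset\R^2$ have coordinates in a number field of degree at most $d$, and let no three of its points be collinear. If there is a $P$-polygon disjoint from $P$, then $|P|\leq b_d$. In particular, if $P$ lies in an algebraic Delone set $\varLambda$, then $|P|$ is bounded in terms of $\varLambda$.
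\end{theorem}
\begin{proof}
The lines through a point of $P$ pair off the vertices by a reflection of their cyclic order that fixes no vertex. Regard each vertex as a block and colour the blocks alternately. Then (B1) and the conclusion of Lemma~\ref{match} hold. Lemmas~\ref{swap}--\ref{twist} are trivial, since each block is a single point. Apart from these statements, Section~\ref{det} uses the lattice only to bound the number of sources with a given value of $\psi$. Fact~\ref{torsion} bounds this number in terms of $d$.

By the definition in \cite{HS}, the differences of points of $\varLambda\subset\mathbb{C}$ and their conjugates generate a number field. After an affine change of coordinates, the points of $\varLambda$ have coordinates in its maximal real subfield. This gives the last assertion.
\end{proof}

\begin{rem}
The bound must depend on $d$. Indeed, the construction of Example~\ref{eight} works with real algebraic points when $H$ is any finite subgroup of the unbounded component. It yields $P$-polygons for arbitrarily large sets $P$ with no three points collinear. As for parallel X-rays, it is the arithmetic of the sources that limits their number.
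\end{rem}

\end{document}
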